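\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the criterion for regularity\\ of Mahler power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kisielewski characterised the regular power series among the Mahler series
whose minimal equation has no poles at roots of unity. Bell, Chyzak, Coons and
Dumas removed this restriction in characteristic zero and settled Becker's
conjecture. We give short, self-contained proofs of both results, each based
on a single divisibility relation between polynomials.
\end{abstract}

\section{Introduction}

We begin by recalling the two classes of power series to be compared and what
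is known about them. As in \cite{Kis}, $k\geq 2$ is an integer and $K$ is an
algebraically closed field whose characteristic is zero or coprime to $k$.

\subsection{Regular power series and Mahler equations}

The first class is due to Allouche and Shallit \cite{AS}.

\begin{definition}
A power series $f=\sum_{i\geq 0}a_iz^i\in K[[z]]$ is \emph{regular} if the
$K$-vector space $V$ spanned by the series $\sum_{i\geq 0}a_{k^mi+r}z^i$,
where $m\geq 0$ and $0\leq r<k^m$, has finite dimension.
\end{definition}

\begin{definition}
A \emph{Mahler equation} of order $n$ is an equation
\begin{equation}\label{eq:mahler}
  f(z)=\sum_{i=1}^n c_i(z)f(z^{k^i}),\qquad c_i\in K(z),
\end{equation}
and a series satisfying one is a \emph{Mahler series}. An element of $K$ is
\emph{calm} if it is zero or a root of unity whose order has a common factor
with $k$. The equation is \emph{calm} if all poles of its coefficients $c_i$
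are calm.
\end{definition}

Becker \cite{Bec} proved that regular series are Mahler, and that a power
series satisfying \eqref{eq:mahler} with polynomial coefficients is regular.
He conjectured that every regular series satisfies such an equation after
division by a suitable regular rational function. Dumas
\cite[Th\'eor\`eme 30]{Dum} showed that a calm equation is already enough for
regularity.

\subsection{Criteria for regularity}

The main theorem of Kisielewski \cite[Theorem 6]{Kis}, from whom we take the
word ``calm'', is a partial converse to the result of Dumas.

\begin{theorem}\label{thm:kis}
Let $f\in K[[z]]$ be a Mahler series whose equation of minimal order has no
coefficient with a pole at a root of unity. Then $f$ is regular if and only if
it satisfies a calm Mahler equation.
\end{theorem}

He conjectured that the hypothesis on poles can be dropped, and showed that
Becker's conjecture would follow. The resulting statement reads as follows.

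\begin{theorem}\label{thm:full}
For $f\in K[[z]]$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $f$ is regular;
\item $f$ satisfies a calm Mahler equation;
\item for some nonzero $h\in K[z]$, the Laurent series $f/h$ satisfies a
  Mahler equation with polynomial coefficients.
\end{enumerate}
\end{theorem}

Bell, Chyzak, Coons and Dumas \cite[Theorem 1 and Proposition 2]{BCCD} proved
this over $\mathbf{C}$, by arguments valid in characteristic zero.
Adamczewski, Bell and Smertnig \cite{ABS} recovered it from their study of
heights of coefficients.

The proof in \cite{Kis} constructs a recursive family of equations for $f$ and
follows their poles through the Cartier operators. A second recursion, which
matches $(z-\alpha)$-adic digits, then produces a calm equation. The proof in
\cite{BCCD} avoids the second recursion and treats three kinds of poles
separately. Roots of unity of order coprime to $k$ are excluded by passing to
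a power of $k$ and analysing extremal pole orders in products of companion
matrices. Calm poles are removed with the help of Dumas's structure theorem.
The remaining poles are followed through the Cartier operators as in
\cite{Kis}.

We use none of these steps. Let $d$ be the Mahler denominator of a regular
series $f$ (Definition \ref{def:den}). We find nonzero polynomials $q$ and $h$
such that
\[
  d(z)\mid q(z^{k^m})\quad\text{for all }m\geq 1,
  \qquad\text{and}\qquad
  d(z)h(z)\mid h(z^k).
\]
The first relation is a one-line computation and gives Theorem \ref{thm:kis}.
The second comes from the multiplicativity of characteristic polynomials and
gives Theorem \ref{thm:full}, handling all poles at once.

\subsection{Plan of this work}

Section \ref{sec:prelim} contains known material, with proofs, including the
easy direction of both theorems. Section \ref{sec:special} proves Theorem
\ref{thm:kis} and its computational form. The argument there is closest to the
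last step of the proof of \cite[Theorem 1]{BCCD}, but needs no tracking of
poles. Section \ref{sec:general} proves Theorem \ref{thm:full} independently
of Section \ref{sec:special}; to our knowledge its argument is new. Beyond
linear algebra, no result is used without proof.

\section{Preliminary definitions}\label{sec:prelim}

Put $R=K[z]$. By a \emph{module} we mean an $R$-submodule of $K((z))$. We fix
$f\in K[[z]]$ and keep the notation $V$ from the definition of regularity.

\subsection{Mahler and Cartier operators}

For $g=\sum_i b_iz^i\in K((z))$ and $0\leq r<k$, put $\Delta g=g(z^k)$ and
$\Lambda_rg=\sum_i b_{ki+r}z^i$. Comparing coefficients gives
\begin{equation}\label{eq:cartier}
  g=\sum_{r=0}^{k-1}z^r\Delta(\Lambda_rg),\qquad
  \Lambda_r(u\cdot\Delta g)=(\Lambda_ru)\cdot g
\end{equation}
for all $g,u\in K((z))$. The space $V$ is the smallest $K$-vector space that
contains $f$ and is stable under the Cartier operators $\Lambda_r$. Sorting
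the terms of $f$ by their exponents modulo $k^m$, we have for every $m\geq0$
\begin{equation}\label{eq:split}
  f=\sum_{r=0}^{k^m-1}z^r\Delta^mf_{m,r}\qquad\text{with }f_{m,r}\in V.
\end{equation}

\subsection{The Mahler denominator}

For a module $M$, let $M^\Delta$ be the module generated by $\Delta(M)$. Put
\[
  N=\sum_{i\geq 0}R\,\Delta^if,\qquad\text{so that}\qquad
  N^\Delta=\sum_{i\geq 1}R\,\Delta^if
  \quad\text{and}\quad N=N^\Delta+Rf.
\]
The following ideal is used in \cite{BCCD}; the name of its generator is from
\cite{ABS}.

\begin{definition}\label{def:den}
The \emph{Mahler denominator} of $f$ is the generator $d$, monic or zero, of
the ideal $\{u\in R: uf\in N^\Delta\}$.
\end{definition}

The least common denominator of the coefficients of any Mahler equation for
$f$ belongs to this ideal. Conversely, if $d\neq0$, then $df\in N^\Delta$
gives a Mahler equation with coefficients in $d^{-1}R$. Hence $f$ is Mahler
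exactly when $d\neq0$, and in that case:
\begin{enumerate}
\item[(D1)] in every Mahler equation for $f$, each root of $d$ is a pole of
  some coefficient;
\item[(D2)] $f$ satisfies a calm equation if and only if all roots of $d$ are
  calm.
\end{enumerate}

The first assertion of the next lemma is \cite[Theorem 1]{Bec}. The second is
also used in \cite{BCCD} and in \cite{Kis}, where the method is traced to
\cite[Proposition 54]{Dum}.

\begin{lemma}\label{lem:q}
If $f$ is regular, then $d\neq0$, and $qV\subset N$ for some nonzero $q\in R$.
\end{lemma}

\begin{proof}
Let $s=\dim V$. By \eqref{eq:split}, the $s+1$ series
$f,\Delta f,\dots,\Delta^sf$ lie in the $K(z)$-span of $\Delta^s(V)$, which
has dimension at most $s$. So there is a nontrivial relation
$\sum_{i=0}^ta_i\Delta^if=0$ with $a_i\in R$. Take one with $t$ minimal. If
$a_0=0$, then applying a $\Lambda_r$ that does not annihilate $a_t$ gives, by
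\eqref{eq:cartier}, a nontrivial relation with $t-1$ in place of $t$. Thus
$a_0\neq0$, and so $d\neq0$.

Let $W$ be the vector space of all $g\in K((z))$ such that $ug\in N$ for some
nonzero $u\in R$. For such $g$ and $u$ we have $dug\in N^\Delta$. The powers
of $z^k$ are linearly dependent in $R/(du)$, so $du$ divides $w(z^k)$ for some
nonzero $w\in R$. Then $w(z^k)g\in N^\Delta$, and applying $\Lambda_r$ gives
$w\,\Lambda_rg\in N$. Hence $W$ is stable under all $\Lambda_r$. It contains
$f$, so it contains $V$. Take for $q$ the product of the polynomials $u$
attached to a basis of $V$.
\end{proof}

\subsection{Calm equations}

We now prove the sufficient conditions of Becker and Dumas. The choice of $h$
below is that of \cite[Lemma 5]{Kis}, and the last step is the usual degree
argument for \cite[Theorem 2]{Bec}.

\begin{lemma}\label{lem:easy}
Each of the following conditions implies the next:
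\begin{enumerate}[(a)]
\item $f$ satisfies a calm Mahler equation;
\item $d(z)h(z)\mid h(z^k)$ for some nonzero $h\in R$;
\item $f/h$ satisfies a Mahler equation with polynomial coefficients for some
  nonzero $h\in R$;
\item $f$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). By (D2), $d$ is a product of factors $z-\alpha$ with
$\alpha$ calm. Divisibilities can be multiplied, so it suffices to solve
$(z-\alpha)h(z)\mid h(z^k)$ for each factor. If $\alpha=0$, take $h=z$. If
$\alpha$ has order $b$, take $h=z^e-1$ with $e=b/\gcd(b,k)<b$. Then $h$
divides $z^{ke}-1$, and $\alpha$ is a root of $z^{ke}-1$ but not of $h$.

(b)$\Rightarrow$(c). Write $df=\sum_{i=1}^na_i\Delta^if$ with $a_i\in R$. The
series $g=f/h$ satisfies
\[
  g=\sum_{i=1}^nb_i\Delta^ig,\qquad b_i=a_i\,\frac{h(z^{k^i})}{d(z)h(z)},
\]
and $b_i\in R$ because $d(z)h(z)\mid h(z^k)\mid h(z^{k^2})\mid\cdots$.

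(c)$\Rightarrow$(d). Let $g=f/h$ satisfy $g=\sum_{i=1}^nb_i\Delta^ig$ with
$b_i\in R$, and let $D$ bound the degrees of $h$ and of all $b_i$. The series
$\sum_{i=0}^nu_i\Delta^ig$ with $u_i\in R$ and $\deg u_i\leq D$ form a
finite-dimensional space containing $f$. We have
\[
  \Lambda_r\Bigl(\sum_{i=0}^nu_i\Delta^ig\Bigr)
  =\sum_{i=1}^n\Lambda_r(u_i+u_0b_i)\,\Delta^{i-1}g,
\]
and the new coefficients have degree at most $2D/k\leq D$. The space is
therefore stable under all $\Lambda_r$, and so contains $V$.
\end{proof}

\section{Equations without poles at roots of unity}\label{sec:special}

\subsection{Kisielewski's criterion}

\begin{proof}[Proof of Theorem \ref{thm:kis}]
A calm equation implies regularity by Lemma \ref{lem:easy}. Conversely, let
$f$ be regular and take $q$ from Lemma \ref{lem:q}. For every $m\geq1$,
multiplying \eqref{eq:split} by $q(z^{k^m})$ gives
\begin{equation}\label{eq:key}
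  q(z^{k^m})f=\sum_{r=0}^{k^m-1}z^r\Delta^m(qf_{m,r})\in N^\Delta.
\end{equation}
Thus $d(z)\mid q(z^{k^m})$. If $\alpha\neq0$ were a root of $d$, then all of
$\alpha^k,\alpha^{k^2},\dots$ would be roots of $q$. Two of them would
coincide, so $\alpha$ would be a root of unity. This is excluded by (D1) and
the hypothesis. Hence $d$ is a power of $z$, and $f$ satisfies a calm equation
by (D2).
\end{proof}

\subsection{The computational form}

Kisielewski also gives a more explicit version of his theorem
\cite[Proposition 3]{Kis}. It is not needed elsewhere in this paper, but it
too follows from \eqref{eq:key}. Let $f\neq0$ and let \eqref{eq:mahler} be its
equation of minimal order. Eliminating $\Delta f,\dots,\Delta^mf$ in turn from
the right-hand side, by means of the images of \eqref{eq:mahler} under
$\Delta,\dots,\Delta^m$, produces equations
\[
  f=\sum_{i=1}^nc_{m,i}\,\Delta^{m+i}f,\qquad c_{m,i}\in K(z),\quad m\geq0.
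\]

\begin{proposition}
Suppose that the set $S$ of non-calm poles of $c_1,\dots,c_n$ contains no root
of unity. If for each $\alpha\in S$ there is an $m$ such that no $c_{m,i}$ has
a pole at $\alpha$, then $f$ satisfies a calm equation and is regular.
Conversely, if $f$ is regular, then every sufficiently large $m$ has this
property.
\end{proposition}

\begin{proof}
Under the first assumption all roots of $d$ are calm by (D1), so (D2) and
Lemma \ref{lem:easy} apply.

Now let $f$ be regular. Since $c_n\neq0$, the module $N$ lies in the
$K(z)$-span of $f,\dots,\Delta^{n-1}f$. Replacing $q$ by a multiple, we may
assume that $qV\subset\sum_{i=0}^{n-1}R\,\Delta^if$. Then \eqref{eq:key} shows
that $q(z^{k^{m+1}})f\in\sum_{i=1}^nR\,\Delta^{m+i}f$. The $n$ series
$\Delta^{m+i}f$ are linearly independent over $K(z)$. Indeed, as in the proof
of Lemma \ref{lem:q}, Cartier operators would turn a relation between them
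into a Mahler equation of order less than $n$. Hence every
$q(z^{k^{m+1}})c_{m,i}$ is a polynomial. Finally, $q(\alpha^{k^{m+1}})\neq0$
for $\alpha\in S$ and large $m$, since $\alpha$ is neither zero nor a root of
unity.
\end{proof}

\section{The general criterion and Becker's conjecture}\label{sec:general}

The relation $d(z)\mid q(z^{k^m})$ cannot exclude a root such as $\alpha=1$.
To do so we replace the annihilating polynomial $q$ by a characteristic
polynomial.

\subsection{The index of a submodule}

The following notion is classical; see \cite[Chapters I and III]{Ser}.

\begin{definition}
Let $A\subset B$ be modules with $\dim_KB/A<\infty$. The \emph{index}
$[B:A]\in R$ is the monic characteristic polynomial of multiplication by $z$
on $B/A$.
\end{definition}

We use two facts from linear algebra. They express the characteristic
polynomials of a block triangular matrix and of a companion matrix.
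\begin{enumerate}
\item[(I1)] If $A\subset B\subset C$, then $[C:A]=[C:B]\,[B:A]$, each side
  being defined whenever the other is.
\item[(I2)] If $B=A+Rg$ and the ideal $\{u\in R:ug\in A\}$ is nonzero, then
  $[B:A]$ is defined and is the monic generator of this ideal.
\end{enumerate}

\begin{lemma}\label{lem:index}
If $[B:A]=h(z)$, then $[B^\Delta:A^\Delta]$ is defined and divides $h(z^k)$.
\end{lemma}

\begin{proof}
We can pass from $A$ to $B$ by adjoining finitely many elements one at a time,
so by (I1) we may assume that $B=A+Rg$. Then
$B^\Delta=A^\Delta+R\,\Delta g$. From $hg\in A$ we get
$h(z^k)\Delta g\in A^\Delta$, and (I2) applies.
\end{proof}

\subsection{Proof of the criterion}

\begin{proposition}\label{prop:main}
If $f$ is regular, then $d(z)h(z)\mid h(z^k)$ for some nonzero $h\in R$.
\end{proposition}

\begin{proof}
Let $P=N+RV$. The quotient $P/N$ is finitely generated and, by Lemma
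\ref{lem:q}, annihilated by $q\neq0$. So $h=[P:N]$ is defined. Also
$[N:N^\Delta]=d$ by (I2).

Since $f\in V$, the module $P$ is generated by $V$ and $N^\Delta$. Both lie in
$P^\Delta$, the former by the first identity in \eqref{eq:cartier}. We
therefore have a chain
\[
  N^\Delta\subset N\subset P\subset P^\Delta,
\]
whose first two steps have indices $d$ and $h$. By Lemma \ref{lem:index}, the
index $[P^\Delta:N^\Delta]$ of the whole chain divides $h(z^k)$. By (I1), it
is a multiple of $dh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Lemma \ref{lem:easy} gives (ii)$\Rightarrow$(iii)$\Rightarrow$(i). Assume (i)
and take $h$ from Proposition \ref{prop:main}. Write $v_\beta$ for the order
of vanishing at $\beta\in K$. If $\beta\neq0$, then $\beta$ is a simple root
of $z^k-\beta^k$, because $k\neq0$ in $K$. Hence
\[
  v_\beta(d)+v_\beta(h)\leq v_\beta\bigl(h(z^k)\bigr)=v_{\beta^k}(h).
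\]
For a nonzero root $\alpha$ of $d$ this gives
\[
  v_\alpha(h)<v_{\alpha^k}(h)\leq v_{\alpha^{k^2}}(h)\leq\cdots.
\]
All the $\alpha^{k^j}$ with $j\geq1$ are roots of $h$, so $\alpha$ is a root
of unity. None of them equals $\alpha$, so $k$ is not invertible modulo the
order of $\alpha$. Thus all roots of $d$ are calm, and (ii) follows from (D2).
\end{proof}

\begin{remark}
Proposition \ref{prop:main} and the implications
(b)$\Rightarrow$(c)$\Rightarrow$(d) of Lemma \ref{lem:easy} use no assumption
on the field. So the equivalence of (i) and (iii), and with it Becker's
conjecture, holds over every field and for every $k\geq2$. For (ii) the
assumption on the characteristic cannot be dropped. If $k=p$ is the
characteristic, the regular series $f=z-1$ has $N^\Delta=(z-1)^pR$ and
$d=(z-1)^{p-1}$, and $1$ is not calm.
\end{remark}

\end{document}
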